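\documentclass[12pt]{article}
\usepackage[textwidth=500pt,textheight=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phib}{\bar\varphi}
\newcommand{\Vr}{\mathring{V}}
\newcommand{\gr}{\mathring{g}}
\newcommand{\zr}{\mathring{z}}
\newcommand{\mur}{\mathring{\mu}}
\newcommand{\w}{\mathsf{w}}
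\newcommand{\rr}{\mathsf{r}}

\title{Optimal structural stability of quadratic flows\\ near a non-hyperbolic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Brydges and Slade proved that a class of triangular, time-dependent quadratic flows from renormalisation group theory is stable under third-order perturbations. They conjectured that their four error bounds have optimal decay. We find the exact worst-case order of all four errors, uniformly in the time $j$, the initial coupling and the cut-off. Without cut-off, the conjecture is true for the three coupling constants and false for the contracting coordinate, where the correct order is $j^{-4}\log j$ rather than $j^{-3}$. We replace the sign conditions on the coefficients by weaker conditions which, without cut-off, are also necessary. Instead of three derivatives of the perturbation, we need only continuity for existence and a Lipschitz condition for uniqueness. We also remove triangularity: in any dimension, if the quadratic coefficients converge on average at a power rate, then flows along a non-degenerate invariant ray are stable under suitable boundary conditions, whatever the spectrum of the ray.
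\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\Vcal$ be a finite-dimensional real vector space whose elements $V=(g,z,\mu)$ have three components, each possibly a vector, and abbreviate $v=(g,z)$. A \emph{quadratic flow} is a sequence of maps
\begin{equation}\label{e:phibar}
 \phib_j(V)=(v,\ \eta_jv+\lambda_j\mu)-q_j(V,V),\qquad j\in\N_0,
\end{equation}
where $\eta_j,\lambda_j$ are linear, $\lambda_j$ is expanding, and $q_j:\Vcal\times\Vcal\to\Vcal$ is symmetric and bilinear. The variable $v$ is neutral at the linear level, so the fixed point $0$ is not hyperbolic. We call $\phib$ \emph{triangular} if $g,z,\mu$ are scalars and
\begin{equation}\label{e:tri}
 q_j(V,V)=\big(\beta_jg^2,\ \theta_jg^2+\zeta_jgz,\ q^\mu_j(V,V)\big),
\end{equation}
with no $\mu^2$ term in $q_j^\mu$.

A perturbation couples $V$ to a further coordinate $K$, which at time $j$ lies in a Banach space $\Wcal_j$:
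\begin{equation}\label{e:Phi}
 \Phi_j(K,V)=\big(\psi_j(K,V),\ \phib_j(V)+\rho_j(K,V)\big).
\end{equation}
A \emph{flow} of $\Phi$ is a sequence $x_j=(K_j,V_j)$ with $x_{j+1}=\Phi_j(x_j)$ for all $j\ge0$. The problem is to construct flows with an initial condition on $(K,g)$ and a final condition on $(z,\mu)$. Such flows determine the critical points of the four-dimensional weakly self-avoiding walk and $|\varphi|^4$ model \cite{BBS-saw,BBS-phi4}.

Bauerschmidt, Brydges and Slade solved this problem in \cite[Theorem~1.4]{BBS}. They take $\phib$ triangular, with $\beta_j\ge c>0$ and $\zeta_j\le0$ apart from boundedly many exceptions before a cut-off time, and they take a $C^3$ perturbation of third order. They compare $x$ with the flow $(\bar K,\bar V)$ for $\rho=0$ and obtain
\begin{equation}\label{e:old}
\begin{gathered}
 \|K_j-\bar K_j\|=O(\chi_j\bar g_j^3),\qquad g_j-\bar g_j=O(\bar g_j^2|\log\bar g_j|),\\
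 |z_j-\bar z_j|+|\mu_j-\bar\mu_j|=O(\chi_j\bar g_j^2|\log\bar g_j|),
\end{gathered}
\end{equation}
where $\chi_j$ is the cut-off factor defined below. In \cite[Remark~1.6(ii)]{BBS} they conjecture that these bounds decay optimally as $j\to\infty$.

We improve this theorem in three ways. Theorem~\ref{thm:main} gives the optimal bounds under weaker hypotheses, and decides the conjecture. Theorem~\ref{thm:range} finds the exact range of $\zeta$ for which a triangular flow is stable; for constant coefficients it is $\zeta<2\beta$. Theorem~\ref{thm:general} treats non-triangular flows of any dimension.

\subsection{Dynamical system}

Fix $\Omega,\lambda>1$, $M\ge1$, $c\in(0,1)$ and $\kappa\in(0,\Omega^{-1})$. Given a cut-off time $J\in\N_0\cup\{\infty\}$ and a small $\eps_0>0$, let
\begin{equation}
 \chi_j=\Omega^{-(j-J)_+},\qquad N_j=\sum_{l<j}\chi_l,\qquad
 \eps_j=\frac1{\eps_0^{-1}+N_j},\qquad \tau_j=\log\frac{\eps_0}{\eps_j}.
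\end{equation}
The coupling constants will have size $\eps_j$, and $\tau_j$ is a logarithmic time. With $\tau_\infty=\lim_j\tau_j\in(0,\infty]$, we also set
\begin{equation}
 \omega_j=\min\{1,\tau_\infty-\tau_j\},\qquad \ell_j=\tau_j+\omega_j=\min\{1+\tau_j,\tau_\infty\}.
\end{equation}
For $J=\infty$ we have $\chi_j=\omega_j=1$, $\tau_j=\log(1+\eps_0j)$ and $\ell_j=1+\tau_j$. On $\Vcal$ we use the norms
\begin{equation}
 |V|=\max\{|g|,|z|,|\mu|\},\qquad |V|_j=\max\{|g|,\chi_j^{-1}|z|,\chi_j^{-1}|\mu|\}.
\end{equation}
Components are indicated by superscripts or by projections $\pi_g,\pi_z,\pi_v,\pi_\mu$.

The constants in $C$, $O(\cdot)$ and $\asymp$ may depend on the constants and exponents in the hypotheses. They do not depend on $j$, $J$, $\eps_0$ or the domains introduced below. We always take $\eps_0$ sufficiently small, in the same uniform sense.

\medskip\noindent\textbf{Assumption (A1).} \emph{The coefficients:}
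$\|\lambda_j^{-1}\|\le\lambda^{-1}$ and $\|\eta_j\|,\|q_j\|\le M\chi_j$ for all $j$.

\medskip\noindent\textbf{Assumption (A2).} \emph{The sequence $\beta$:}
$\phib$ is triangular, and $B_j=\sum_{l<j}\beta_l$ obeys $B_j\ge cN_j-c^{-1}$ for all $j$.

\medskip\noindent\textbf{Assumption (A3).} \emph{The perturbation:}
there are sets $D_j=\Kcal_j\times\Dcal_j\subset\Wcal_j\times\Vcal$ such that $\psi_j:D_j\to\Kcal_{j+1}$ and $\rho_j:D_j\to\Vcal$ are continuous.

\medskip
A flow of $\Phi$ is understood to satisfy $x_j\in D_j$ for all $j$. We call the perturbation \emph{$\Lambda_j$-Lipschitz} if, on each $D_j$,
\begin{equation}\label{e:Lip}
\begin{aligned}
 \|\psi_j(x)-\psi_j(x')\|&\le\kappa\|K-K'\|+\Lambda_j|V-V'|,\\
 |\rho_j(x)-\rho_j(x')|&\le M\|K-K'\|+\Lambda_j|V-V'|.
\end{aligned}
\end{equation}
For triangular $\phib$, let $Z_j=\sum_{l<j}\zeta_l/(B_l\vee1)$. Our condition on $\zeta$ has a parameter $s\ge1$:
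\begin{equation}\tag{Z$_s$}
 Z_l-Z_j\le(s-c)\log\frac{1+N_l}{1+N_j}+c^{-1}\qquad\text{for all }l\ge j\ge0.
\end{equation}
For $J=\infty$ and constant coefficients with $\beta>0$, this holds for some $c$ exactly when $\zeta<s\beta$. Conditions (A2) and (Z$_s$) allow both $\beta_j$ and $\zeta_j$ to change sign infinitely often.

\subsection{Main result}

The first statement identifies when the unperturbed problem is well posed.

\begin{prop}\label{prop:quad}
Let $\phib$ be triangular and assume (A1).
\begin{enumerate}[(i)]
\item Under (A2) and (Z$_1$), there is exactly one flow $\Vr$ of $\phib$ with $\gr_0=\eps_0$ and $\sup_j|\Vr_j|_j/\eps_j<\infty$. It obeys $\gr_j\asymp\eps_j$ and $\zr_j,\mur_j=O(\chi_j\eps_j)$.
\item Let $J=\infty$ and $\theta_j\equiv1$. If the conclusion of (i) holds for all small $\eps_0$, then (A2) and (Z$_1$) hold for some $c>0$.
\end{enumerate}
\end{prop}

Stability requires no further condition on $\phib$.

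\begin{theorem}\label{thm:main}
Assume (A1--A3), (Z$_1$), and $|\rho_j|\le M\chi_j\eps_j^3$ on $D_j$. There are constants $h_*,\delta>0$ such that the following hold whenever $\eps_0$ is small and
\begin{equation}\label{e:domain}
 \{V:|V-\Vr_j|_j\le h_*\eps_j^2(1+\tau_j)\}\subset\Dcal_j\subset\{V:|V-\Vr_j|_j\le\delta\eps_j\}.
\end{equation}
Let $K_0\in\Kcal_0$ and $|g_0-\eps_0|<\eps_0^2$, and let $\bar V$ be the flow of Proposition~\ref{prop:quad} started from $g_0$ in place of $\eps_0$.
\begin{enumerate}[(i)]
\item There is a flow $x$ of $\Phi$ with initial condition $(K_0,g_0)$ and $(z_\infty,\mu_\infty)=(0,0)$, such that
\begin{align}
 |g_j-\bar g_j|&\le C\eps_j^2\tau_j,\label{e:gbd}\\
 |z_j-\bar z_j|&\le C\omega_j\eps_j^2(1+\tau_j),\label{e:zbd}\\
 |\mu_j-\bar\mu_j|&\le C\chi_j\eps_j^2\ell_j.\label{e:mubd}
\end{align}
\item If the perturbation is $\delta\chi_j\eps_j$-Lipschitz, then $x$ is the only flow with this initial condition. If also each $\Kcal_j$ is open and each $\Phi_j$ is $C^1$ in the interior of $D_j$, then each $x_j$ is a $C^1$ function of $(K_0,g_0)$, and $\partial V_0/\partial g_0=O(1)$.
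\item If the perturbation is $M\chi_j\eps_j^2$-Lipschitz, then, with $\bar K_0=K_0$ and $\bar K_{j+1}=\psi_j(\bar K_j,\bar V_j)$,
\begin{equation}\label{e:Kbd}
 \|K_j-\bar K_j\|\le C\chi_j\eps_j^4\ell_j.
\end{equation}
In the $C^1$ case, moreover, $\partial V_0/\partial g_0=\partial\bar V_0/\partial g_0+O(g_0)$.
\item For every $J$ there is a polynomial system which satisfies all the above hypotheses, and those of \cite{BBS}, with constants depending only on $\Omega$, and which has the following property. For all small $g_0=\eps_0$ and all $j\ge1$, each of \eqref{e:gbd}--\eqref{e:Kbd} also holds in the reverse direction, with $C^{-1}$ in place of $C$.
\end{enumerate}
\end{theorem}

\begin{rk}
(i) Theorem~\ref{thm:main} contains \cite[Theorem~1.4]{BBS}. Take $J$ to be the cut-off time $j_\Omega$ of that paper. Its conditions on the coefficients give (A1--A2), and they give (Z$_1$) because $\sum_j(\zeta_j)_+=O(1)$. Its domains are convex, so its bounds on first derivatives give \eqref{e:Lip} with $\Lambda_j=O(\chi_j\eps_j^2)$. By the proof of \cite[Lemma~1.3]{BBS}, $\Kcal_j$ can be the open or closed ball of radius $a\chi_j\gr_j^3$ used there. Finally, its $\Dcal_j$ is the $|\cdot|_j$-ball of radius $h\gr_j^2|\log\gr_j|$ about $\Vr_j$. Since $1+\tau_j\le|\log\eps_j|$ and $\omega_j=O(\chi_j)$, for $h$ large and then $\eps_0$ small this ball satisfies \eqref{e:domain}, and our bounds imply those of \cite{BBS}.

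\smallskip\noindent
(ii) Parts (iii) and (iv) decide the conjecture. For $J=\infty$, the decay $j^{-2}\log j$ in \eqref{e:old} is optimal for $g$, $z$ and $\mu$. The decay $j^{-3}$ for $K_j-\bar K_j$ is attained by no system, and the optimal rate is $j^{-4}\log j$. For fixed $J<\infty$, the sequences $\eps_j,\tau_j,\ell_j,\omega_j/\chi_j$ have positive limits, so all four bounds in \eqref{e:old} decay optimally in $j$. Their dependence on $g_0$ is not optimal. For example, the critical values $z_0,\mu_0$ move by only $O(g_0^2)$, with no logarithm.
\end{rk}

\subsection{The range of stability}

We now consider any flow $\Vr$ of any quadratic flow \eqref{e:phibar}, and perturbations of any order $s+1\ge2$. Let $s>1$ and $k\ge0$, or let $(s,k)=(1,0)$. Define
\begin{equation}\label{e:weights}
 \w_j=\eps_0e^{-s\tau_j}(1+\tau_j)^k,\qquad \rr_j=\chi_j\eps_j\,\eps_0e^{-s\tau_j},\qquad
 \Tcal_j(h)=\{V:|V-\Vr_j|_j\le h\w_j\}.
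\end{equation}

\begin{defn}\label{def:stable}
The flow $\Vr$ is \emph{$(s,k)$-stable}, with constants $C_*,\delta>0$, if the following holds for all $m\in(0,\delta]$. Consider any perturbation which obeys (A3) with $\Dcal_j=\Tcal_j(C_*m)$, is $(\delta\rr_j/\w_j)$-Lipschitz, and has $|\rho_j|\le m\rr_j$. Then for every $K_0\in\Kcal_0$ and $|g_0-\gr_0|\le m\eps_0$, there is exactly one flow of $\Phi$ with initial condition $(K_0,g_0)$. A family of flows is \emph{uniformly} stable if $C_*,\delta$ can be chosen the same for all its members.
\end{defn}

The domains enforce the final conditions $z_j-\zr_j\to0$ and $\mu_j-\mur_j\to0$. Third-order perturbations are covered, with $m=M\eps_0$, whenever $s\le2$. The pair $(2,1)$ then gives the error $O(\eps_j^2(1+\tau_j))$. The pair $(1,0)$ allows small perturbations of second order. Proposition~\ref{prop:red} shows that stability always brings with it existence for continuous perturbations, and $C^1$ dependence for $C^1$ perturbations.

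\begin{theorem}\label{thm:range}
Assume (A1--A2), and let $s\in(1,2]$ and $n\ge0$. For each small $\eps_0$, let $\Vr$ be a flow of $\phib$ with $\gr_0=\eps_0$ and $\Vr_j=O(\eps_j(1+\tau_j)^n)$.
\begin{enumerate}[(i)]
\item If (Z$_s$) holds, then $\Vr$ is $(s,k)$-stable, uniformly in $\eps_0$ and $J$, where $k=n$ for $s<2$ and $k=n+1$ for $s=2$.
\item If $J=\infty$ and $\Vr$ is $(s,k)$-stable for some $k$, uniformly in $\eps_0$, then (Z$_s$) holds for some $c>0$.
\end{enumerate}
Both statements also hold for $s=1$ and $n=k=0$.
\end{theorem}

\begin{example}\label{ex:const}
Let $J=\infty$, and let $\beta>0,\theta,\zeta$ be constant. If $\zeta\ne\beta$, then $\zr_j=\theta\gr_j/(\beta-\zeta)$ solves the $z$-equation. If $\zeta=\beta$, then $\zr_j=-\theta\gr_j\sum_{l<j}\gr_l^2/\gr_{l+1}=O(\eps_j\tau_j)$ does. Let $\mur$ be the bounded solution of the $\mu$-equation. By Theorem~\ref{thm:range}, these flows are uniformly $(2,k)$-stable for some $k$ if and only if $\zeta<2\beta$. One can take $k=1$ for $\zeta\ne\beta$, and $k=2$ for $\zeta=\beta$. The last case includes \cite[Example~1.7]{BBS}, which motivates the sign condition there: its flow is not $O(\eps_j)$, but it is stable.
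\end{example}

\begin{example}
At the threshold, time dependence can destroy every bounded flow. Let $J=\infty$, $\beta_j=1$, $\theta_j=0$ and $\rho_j=(0,g^3,0)$. Let $\zeta_j$ equal $2$ and $-1$ on alternate intervals. If the lengths of the intervals grow fast enough, then $\sum_le^{Z_l}l^{-3}=\infty$ and $\liminf_lZ_l=-\infty$. With $P_{0,j}=\prod_{l<j}(1-\zeta_lg_l)^{-1}$, every flow obeys
\[
 P_{0,j}z_j=z_0+\sum_{l<j}P_{0,l+1}g_l^3.
\]
For fixed small $g_0>0$, Lemma~\ref{lem:g} shows that $P_{0,j}e^{-Z_j}$ is bounded above and below. Hence $\limsup_jz_j=\infty$ for every choice of $z_0$.
\end{example}

We turn to non-triangular flows. Let $\Gamma_j=-\sum_{l\ge j}\lambda_j^{-1}\cdots\lambda_l^{-1}\eta_l$, so that $\Gamma_j=O(\chi_j)$ and $\Gamma_{j+1}=\lambda_j\Gamma_j+\eta_j$. The graphs $\iota_jv=(v,\Gamma_jv)$ are invariant under the linear part of $\phib$. On them, the quadratic part of the $v$-equation is
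\begin{equation}
 Q_j(v,v')=\pi_vq_j(\iota_jv,\iota_jv').
\end{equation}

\noindent\textbf{Assumption (A4).} \emph{Convergence on average:}
there are a symmetric bilinear map $Q$, a vector $v_*\ne0$ with $Q(v_*,v_*)=v_*$, and $\alpha\in(0,1)$, such that
\begin{equation}
 R_j=\sum_{l<j}(Q_l-\chi_lQ)\quad\text{obeys}\quad\|R_j\|\le M(1+N_j)^{1-\alpha}.
\end{equation}

The bound holds, for example, if $Q_j/\chi_j$ is periodic with mean $Q$, or if $\sum_j\|Q_j-\chi_jQ\|=O(1)$. Let $A=2Q(v_*,\cdot)$ and $E_j=\eps_j\iota_jv_*$. By decreasing $\alpha$, we may and do assume that no eigenvalue of $A$ has real part $1+\alpha$. Constants may now depend on $Q$ and $v_*$.

\begin{theorem}\label{thm:general}
Assume (A1) and (A4).
\begin{enumerate}[(i)]
\item There is a flow $\Vr$ of $\phib$ with $\Vr_j=E_j+O(\eps_j^{1+\alpha})$.
\item Let $s>1$. Choose the splitting $v=(g,z)$ so that $g$ belongs to the spectral subspace of $A$ for eigenvalues with real part $\ge s$, and $z$ to that for real part $<s$. Let $k$ be the largest size of a Jordan block of $A$ whose eigenvalue has real part $s$, with $k=0$ if there is none. Then there is a constant $\delta_0>0$ such that every flow of $\phib$ with
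\begin{equation}\label{e:cone}
 |\Vr_j-E_j|\le\delta_0\eps_je^{-\alpha\tau_j}\qquad(j\ge0)
\end{equation}
is $(s,k)$-stable, uniformly in $\eps_0$ and $J$. This includes the flow in (i).
\item The exponent $k$ is optimal. If $J=\infty$, $k\ge1$ and $m$ is small, then there is a perturbation as in Definition~\ref{def:stable} whose flow with $g_0=\gr_0$ obeys $\limsup_j|V_j-\Vr_j|/\w_j\ge m/C$.
\end{enumerate}
\end{theorem}

Since $Av_*=2v_*$, we always have $k\ge1$ at $s=2$. This resonance is the source of the logarithm in \eqref{e:old}. If the eigenvalues with real part $2$ are semisimple, the error under third-order perturbations is again $O(\eps_j^2(1+\tau_j))$.

\paragraph{Application.}
The one-loop flow of the $n$-component model with cubic anisotropy \cite{Aharony} has the non-triangular form $Q(v,v)=((n+8)v_1^2+6v_1v_2,\ 12v_1v_2+9v_2^2)$. At $v_*=((n+8)^{-1},0)$ the eigenvalues of $A$ are $2$ and $12/(n+8)$. For $n<4$ we can take $1<s<12/(n+8)$, and then both couplings may be prescribed freely near the isotropic ray. We do not verify the hypotheses on $(\psi,\rho)$ for any new lattice model here.

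\paragraph{Earlier work.}
The setting is that of \cite{BBS}, as is the idea of linearising about the quadratic flow in weighted sequence spaces. The proof there interpolates between $\rho=0$ and $\rho$ by an ODE, which uses the higher derivatives. Park \cite{Park} uses such an interpolation above the upper critical dimension, and the hierarchical model is treated by a direct construction in \cite[Chapter~8]{BBS-book}. We use fixed points in sequence spaces, as in Irwin's proof of the stable manifold theorem \cite{Irwin}. Our linear criterion is an admissibility condition in the sense of Perron \cite{Perron}; see \cite{Dragicevic,BentoSilva} for admissibility and stable manifolds with polynomial rates. Lemma~\ref{lem:Datko} is a scalar form of an argument of Datko \cite{Datko}.

Theorem~\ref{thm:general} has autonomous precedents. For a holomorphic germ tangent to the identity, \'Ecalle and Hakim construct orbits tangent to any non-degenerate characteristic direction \cite{Hakim,AR}. Real parabolic points of finite smoothness are treated in \cite{BFLM,BFM}. The new features here are time dependence under an averaged hypothesis, uniformity in the cut-off, and rough infinite-dimensional perturbations. The change of variables in its proof is the usual one of first-order averaging.

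For non-triangular flows without (A4), we obtain the necessary and sufficient linear criterion of Proposition~\ref{prop:red}, but no criterion explicit in the coefficients.

\section{Quadratic flow}

\subsection{Sums and recursions}

A \emph{standard weight} is a positive multiple $b_j$ of $\chi_j\eps_j^p(1+\tau_j)^n$ or of $\chi_j\eps_j^p\ell_j$, with $p>0$ and $n\ge0$. For $l\ge j$ we have $1\le\ell_l/\ell_j\le(1+\tau_l)/(1+\tau_j)\le1+\tau_l-\tau_j$. Therefore
\begin{equation}\label{e:standard}
 b_l=O(b_j)\quad(l\ge j),\qquad b_j\le\Omega(1+\eps_0)^pb_{j+1}.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $\sigma>0$ and $n\ge0$, and let $b$ be a standard weight.
\begin{enumerate}[(i)]
\item We have $\omega_j=O(\chi_j)$, and
\begin{gather}
 \sum_{l<j}\chi_l\eps_l\asymp\tau_j,\qquad \sum_{l<j}\chi_l\eps_le^{-\sigma(\tau_j-\tau_l)}=O(1),\label{e:past}\\
 \sum_{l\ge j}\chi_l\eps_le^{-\sigma(\tau_l-\tau_j)}(1+\tau_l)^n\asymp\omega_j(1+\tau_j)^n.\label{e:future}
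\end{gather}
\item If $\|\hat\lambda_j^{-1}\|\le2/(1+\lambda)$ and $|p_j|\le b_j$, then $y_{j+1}=\hat\lambda_jy_j+p_j$ has exactly one bounded solution, and $y_j=O(b_j)$.
\item If $d_j,t\ge0$ and $d_{j+1}\le\kappa d_j+tb_j$, then $d_j\le(d_0/b_0+Ct)b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The increment $\tau_{l+1}-\tau_l=\log(1+\chi_l\eps_l)$ lies in $[\frac12\chi_l\eps_l,\chi_l\eps_l]$. Each sum is thus comparable to the corresponding integral in $\tau$. For \eqref{e:future} this integral is $\int_0^{\tau_\infty-\tau_j}e^{-\sigma t}(1+\tau_j+t)^n\,dt$. Also, $\omega_j\le1=\chi_j$ for $j\le J$, and $\omega_j\le\sum_{l\ge j}\chi_l=O(\chi_j)$ for $j>J$.

(ii) Backward iteration gives $y_j=-\sum_{l\ge j}\hat\lambda_j^{-1}\cdots\hat\lambda_l^{-1}p_l$, and we apply \eqref{e:standard}.

(iii) By \eqref{e:standard}, $d_{j+1}/b_{j+1}\le\frac12(1+\kappa\Omega)\,d_j/b_j+2\Omega t$ for small $\eps_0$. Now iterate, using $\kappa\Omega<1$.
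\end{proof}

\subsection{Flow of $g$}

Let $\gr_{j+1}=\gr_j-\beta_j\gr_j^2$ with $\gr_0=\eps_0$. For $l\ge j$, set $P_{j,l}=\prod_{i=j}^{l-1}(1-\zeta_i\gr_i)^{-1}$. Let $j_0$ be the first index with $N_{j_0}\ge\eps_0^{-1}$, and $j_0=\infty$ if there is none.

\begin{lemma}\label{lem:g}
Assume (A1--A2). Then $\gr_j\asymp\eps_j$ and
\begin{equation}\label{e:gprod}
 \prod_{i=j}^{l-1}(1-2\beta_i\gr_i)\asymp e^{-2(\tau_l-\tau_j)}.
\end{equation}
If $j_0=\infty$ then $P_{j,l}\asymp1$, and otherwise
\begin{equation}\label{e:PZ}
 P_{j,l}\asymp\exp(Z_{l\vee j_0}-Z_{j\vee j_0}).
\end{equation}
In both cases, (Z$_s$) implies $P_{j,l}\le Ce^{(s-c)(\tau_l-\tau_j)}$.
\end{lemma}

\begin{proof}
The recursion can be written as
\begin{equation}\label{e:recip}
 \frac1{\gr_{l+1}}=\frac1{\gr_l}+\beta_l+\frac{\beta_l^2\gr_l}{1-\beta_l\gr_l}.
\end{equation}
Suppose that $0<\gr_l\le2\eps_l/c$ for $l<j$. Then the last term is nonnegative and $O(\chi_l\eps_l)$, so
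\begin{equation}\label{e:gB}
 0\le\gr_j^{-1}-\eps_0^{-1}-B_j\le C\tau_j.
\end{equation}
For $\eps_0\le c/2$, (A2) gives $\eps_0^{-1}+B_j\ge c/(2\eps_j)$, which advances the induction. Since $B_j\le MN_j$ and $\tau_j\le N_j$, \eqref{e:gB} also gives $\gr_j^{-1}=O(\eps_j^{-1})$.

Next, $1-2\beta_i\gr_i=(\gr_{i+1}/\gr_i)^2(1+O(\chi_i\eps_i^2))$, and $\sum_i\chi_i\eps_i^2=O(\eps_0)$ by \eqref{e:future}. This proves \eqref{e:gprod}. In the same way, $\log P_{j,l}=\sum_{i=j}^{l-1}\zeta_i\gr_i+O(1)$. The indices $i<j_0$ contribute $O(1)$ to this sum, because $\sum_{i<j_0}\chi_i\eps_i\le2$. For $i\ge j_0$ we have $B_i\asymp N_i\asymp\eps_i^{-1}$ and $B_i\ge1$, so \eqref{e:gB} gives
\[
 |\zeta_i|\,|\gr_i-B_i^{-1}|\le C\chi_i\eps_i^2(\eps_0^{-1}+\tau_i)\le C\chi_i\eps_ie^{-\tau_i}(1+\tau_i).
\]
The right side has a bounded sum, which proves the two estimates on $P_{j,l}$. The last assertion follows because $1+N_{j\vee j_0}\asymp\eps_j^{-1}$ when $j_0<\infty$, and $\tau_\infty\le\log2$ when $j_0=\infty$.
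\end{proof}

\subsection{Flow of $z$}

\begin{lemma}\label{lem:z}
Assume (A1--A2) and (Z$_s$). If $|p_j|\le\chi_j\eps_j\w_j$, then $z_{j+1}=(1-\zeta_j\gr_j)z_j+p_j$ has exactly one solution with $\sup_j|z_j|/(\chi_j\w_j)<\infty$. This supremum is $O(1)$.
\end{lemma}

\begin{proof}
Every solution obeys
\begin{equation}\label{e:ziter}
 z_j=P_{j,l}z_l-\sum_{i=j}^{l-1}P_{j,i+1}p_i\qquad(l\ge j).
\end{equation}
Whether or not $J$ is finite, $\chi_le^{-c\tau_l}(1+\tau_l)^k\to0$. Hence $P_{j,l}\chi_l\w_l\to0$ by Lemma~\ref{lem:g}, and the only candidate is $z_j=-\sum_{i\ge j}P_{j,i+1}p_i$. This is a solution, and it is $O(\omega_j\w_j)$ by Lemma~\ref{lem:g} and \eqref{e:future}.
\end{proof}

The next lemma is used for the converse statements.

\begin{lemma}\label{lem:Datko}
Assume (A1--A2) and $J=\infty$, and let $a_l=l^{-s}e^{Z_l}$. If $\sum_{l\ge j}a_l/l\le C_1a_j$ for some $C_1$ and all large $j$, then (Z$_s$) holds for some $c>0$.
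\end{lemma}

\begin{proof}
Denote the sum by $T_j$. For large $j$ we have $T_{j+1}=T_j-a_j/j\le(1-(C_1j)^{-1})T_j$, so $T_l\le(j/l)^{1/C_1}T_j$ for $l\ge j$. Since $Z_{i+1}-Z_i=O(1/i)$, we have $a_i\asymp a_l$ for $l\le i\le2l$, and thus $a_l=O(T_l)$. It follows that $a_l/a_j\le CC_1(j/l)^{1/C_1}$. Taking logarithms gives (Z$_s$) for large $j$. The remaining values of $j$ affect only the additive constant.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:quad}}

(i) Lemma~\ref{lem:g} gives $\gr$. Lemma~\ref{lem:z} with $(s,k)=(1,0)$, for which $\w_j=\eps_j$, gives $\zr$. The remaining equation has the form $\mur_{j+1}=(\lambda_j+O(\eps_0))\mur_j+O(\chi_j\eps_j)$, with coefficients already determined. Lemma~\ref{lem:sums}(ii) applies to it.

\smallskip\noindent
(ii) Fix a small $\eps_0$. Since $\gr_j\asymp\eps_j$, summing \eqref{e:recip} gives $B_j=\gr_j^{-1}-\eps_0^{-1}-O(\tau_j)$, and (A2) follows.

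Suppose that the homogeneous solution $P_{0,l}^{-1}$ of the $z$-equation were bounded by a multiple of $\eps_l$. We could add a small multiple of it to $\zr$ and solve for $\mu$ as in (i), contradicting uniqueness. Hence $\liminf_lP_{0,l}\eps_l=0$. Taking the limit in \eqref{e:ziter} along a subsequence, we get $\sum_{l\ge j}P_{j,l+1}\gr_l^2=\zr_j=O(\eps_j)$. By \eqref{e:PZ}, for $j\ge j_0$ this is the hypothesis of Lemma~\ref{lem:Datko} with $s=1$. \qed

\section{Proof of main results}

\subsection{Sequence spaces and the linear equation}

Let $X^\w$ and $X^\rr$ be the Banach spaces of sequences in $\Vcal$ with norms
\[
 \|y\|_\w=\sup_j|y_j|_j/\w_j,\qquad\|f\|_\rr=\sup_j|f_j|/\rr_j.
\]
The ratio $\chi_j\w_j^2/\rr_j=e^{-(s-1)\tau_j}(1+\tau_j)^{2k}$ is bounded. Thus (A1) gives a constant $C_q$ such that the sequence $q(y,y')=(q_j(y_j,y_j'))_j$ obeys
\begin{equation}\label{e:qbd}
 \|q(y,y')\|_\rr\le C_q\|y\|_\w\|y'\|_\w.
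\end{equation}
Let $L_j=D\phib_j(\Vr_j)$. If $\Vr$ is a flow of $\phib$ and $V=\Vr+y$, then the $V$-part of the flow equation is exactly
\begin{equation}\label{e:y}
 y_{j+1}=L_jy_j-q_j(y_j,y_j)+\rho_j(K_j,\Vr_j+y_j).
\end{equation}
We will show that stability is equivalent to the following property of its linear part.

\medskip\noindent\textbf{Property (L).}
For every $\xi$ and every $f\in X^\rr$, the problem
\begin{equation}\label{e:lin}
 y_{j+1}=L_jy_j+f_j,\qquad y_0^g=\xi,
\end{equation}
has exactly one solution $y=S(\xi,f)$ in $X^\w$, and $\|S(\xi,f)\|_\w\le C_S\|(\xi,f)\|$. Here $\|(\xi,f)\|=\max\{|\xi|/\eps_0,\|f\|_\rr\}$.

\medskip
The next two lemmas are proved in Section~\ref{sec:lin}.

\begin{lemma}\label{lem:tri}
In the setting of Theorem~\ref{thm:range}, (Z$_s$) implies (L), with $k$ as in part (i) of that theorem and $C_S=O(1)$. Conversely, if $J=\infty$ and (L) holds for some $k$ with $C_S$ independent of $\eps_0$, then (Z$_s$) holds for some $c>0$.
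\end{lemma}

\begin{lemma}\label{lem:avg}
In the setting of Theorem~\ref{thm:general}(ii), let $\Vr$ be any sequence obeying \eqref{e:cone}, not necessarily a flow. If $\delta_0$ is small, then (L) holds with $C_S=O(1)$. If $J=\infty$ and $k\ge1$, then there is $f$ with $\|f\|_\rr=1$ and $\limsup_j|S(0,f)_j|/\w_j\ge C^{-1}$.
\end{lemma}

\subsection{Reduction to the linear equation}

\begin{prop}\label{prop:red}
Assume (A1), and let $\Vr$ be a flow of $\phib$. If (L) holds, then there is a constant $\delta_1>0$ such that the following hold under (A3). Constants may depend on $C_S$.
\begin{enumerate}[(i)]
\item Suppose that $m\le\delta_1$, $|\rho_j|\le m\rr_j$ and $\Dcal_j\supset\Tcal_j(2C_Sm)$. For $K_0\in\Kcal_0$ and $|g_0-\gr_0|\le m\eps_0$, there is a flow with this initial condition and $\|V-\Vr\|_\w\le2C_Sm$.
\item Suppose that $\Dcal_j\subset\Tcal_j(\delta_1)$ and that the perturbation is $(\Lambda\rr_j/\w_j)$-Lipschitz with $\Lambda\le\delta_1$. Then any two flows obey
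\begin{equation}\label{e:Lipdep}
 \|V-V'\|_\w+\sup_j\frac{\|K_j-K_j'\|}{\rr_j}\le C\Big(\frac{|g_0-g_0'|}{\eps_0}+\frac{\|K_0-K_0'\|}{\eps_0^2}\Big).
\end{equation}
\item In the situation of (ii), suppose that each $\Phi_j$ is $C^1$ in the interior of $D_j$. Suppose also that for $u=(K_0,g_0)$ in an open set there is a flow $x(u)$ which stays in these interiors. Then each $x_j$ is $C^1$ in $u$, and
\begin{equation}\label{e:deriv}
 \|(D_{g_0}V)\xi-S(\xi,0)\|_\w\le C(\Lambda+\|V-\Vr\|_\w)\,|\xi|/\eps_0.
\end{equation}
\end{enumerate}
In particular, (L) implies $(s,k)$-stability with $C_*=2C_S$. Conversely, $(s,k)$-stability implies (L) with $C_S=2C_*$.
\end{prop}

\begin{proof}
(i) Since $\dim\Vcal<\infty$, the set $\mathsf B=\{y:\|y\|_\w\le2C_Sm\}$ is convex and compact in the product topology, which is metrisable. For $y\in\mathsf B$, define $K(y)$ from $K_0$ by $K_{j+1}=\psi_j(K_j,\Vr_j+y_j)$, and let
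\[
 F(y)=S\big(g_0-\gr_0,\ \rho(K(y),\Vr+y)-q(y,y)\big).
\]
If $4C_qC_S^2\delta_1\le1$, then $F(\mathsf B)\subset\mathsf B$ by \eqref{e:qbd}.

To see that $F$ is continuous, let $y^i\to y$ in $\mathsf B$. By (A3), each term of the second argument of $S$ converges. Any limit point of $F(y^i)$ therefore lies in $\mathsf B$ and solves the linear problem which defines $F(y)$. By (L) it equals $F(y)$, so $F(y^i)\to F(y)$ by compactness. The Schauder--Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. A fixed point of $F$ solves \eqref{e:y}.

\smallskip\noindent
(ii) Write $y=V-\Vr$, $y'=V'-\Vr$ and $Y=\|y-y'\|_\w<\infty$. By \eqref{e:Lip} and Lemma~\ref{lem:sums}(iii), with $\rr_0=\eps_0^2$,
\begin{equation}\label{e:DK}
 \|K_j-K_j'\|\le(\eps_0^{-2}\|K_0-K_0'\|+C\Lambda Y)\rr_j.
\end{equation}
By \eqref{e:y} and (L), $y-y'=S(g_0-g_0',\ \rho(x)-\rho(x')-q(y+y',y-y'))$. Hence
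\[
 Y\le C\big(\eps_0^{-1}|g_0-g_0'|+\eps_0^{-2}\|K_0-K_0'\|\big)+C(\Lambda+\delta_1)Y.
\]
For small $\delta_1$ the last term is at most $Y/2$, and \eqref{e:Lipdep} follows.

\smallskip\noindent
(iii) Fix $u$, and write $x=x(u)$ and $y=V-\Vr$. Consider the variational equation
\begin{equation}\label{e:var}
 \dot x_{j+1}=D\Phi_j(x_j)\dot x_j,\qquad(\dot K_0,\dot g_0)=\dot u,\qquad\dot V\in X^\w.
\end{equation}
Its $K$-part determines $\dot K$ from $\dot K_0$ and $\dot V$, with the analogue of \eqref{e:DK}. Its $V$-part is equivalent to
\[
 \dot V=S\big(\dot g_0,\ D\rho(x)(\dot K,\dot V)-2q(y,\dot V)\big).
\]
The right side is affine in $\dot V$, with linear part of norm at most $C(\Lambda+\|y\|_\w)\le\frac12$. Thus \eqref{e:var} has a unique solution $\dot x=T(u)\dot u$. It obeys the linear analogue of \eqref{e:Lipdep}, and for $\dot u=(0,\xi)$ it obeys the estimate \eqref{e:deriv}. It remains to prove that $T_j(u)$ is the derivative of $x_j$ and is continuous in $u$.

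Both facts follow from one observation. Let $d^i=(d^i_j)_{j\ge0}$, $i\in\N$, be sequences whose $V$-parts are bounded in $X^\w$ and whose $(K,g)$-parts vanish at $j=0$. Suppose that
\begin{equation}\label{e:resid}
 d^i_{j+1}-D\Phi_j(x_j)d^i_j\to0\quad\text{as }i\to\infty,\text{ for each }j.
\end{equation}
Then $d^i_j\to0$ for each $j$. Indeed, any subsequence has a further subsequence along which $d^i_0$ converges, since $\dim\Vcal<\infty$. By \eqref{e:resid} and induction, every $d^i_j$ then converges. The limit solves \eqref{e:var} with $\dot u=0$, so it is zero.

Let $u^i\to u$ with $u^i\ne u$. First take
\[
 d^i=\frac{x(u^i)-x(u)-T(u)(u^i-u)}{\|u^i-u\|}.
\]
Boundedness follows from \eqref{e:Lipdep}, and \eqref{e:resid} follows from \eqref{e:Lipdep} and the differentiability of $\Phi_j$. Hence $x_j$ has Fr\'echet derivative $T_j(u)$. Next take $d^i=(T(u^i)-T(u))\dot u^i$ with arbitrary unit vectors $\dot u^i$. The left side of \eqref{e:resid} is now $[D\Phi_j(x_j(u^i))-D\Phi_j(x_j)]T_j(u^i)\dot u^i$, which tends to zero. Hence $T_j$ is continuous in operator norm.

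\smallskip\noindent
\emph{Equivalence with stability.} Parts (i) and (ii) give stability with $C_*=2C_S$ and $\delta=\delta_1/(1+2C_S)$.

Conversely, assume stability, and fix $m\in(0,\delta]$ with $C_qC_*^2m\le\frac12$. We use only perturbations with $\Wcal_j=\{0\}$ and constant $\rho_j=f_j$. Let $\Lcal y=(y^g_0,(y_{j+1}-L_jy_j)_j)$. For data $p=(\xi,f)$ of norm $m$, stability gives $y$ with $\|y\|_\w\le C_*m$ and $p-\Lcal y=(0,q(y,y))$. By \eqref{e:qbd} and scaling, for every $p$ there is therefore $y$ with
\[
 \|y\|_\w\le C_*\|p\|,\qquad\|p-\Lcal y\|\le\tfrac12\|p\|.
\]
Applying this repeatedly to the remainder and summing, we solve \eqref{e:lin} with $\|y\|_\w\le2C_*\|p\|$. Finally, suppose that $y\in X^\w$ and $\Lcal y=0$. For small $t>0$, both $\Vr+ty$ and $\Vr-ty$ are flows for the perturbation $f=t^2q(y,y)$, and they have the same initial condition. Thus $y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

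Condition (Z$_1$) implies (Z$_2$). By Lemma~\ref{lem:tri} with $n=0$, (L) holds for both $(s,k)=(2,1)$ and $(s,k)=(1,0)$. We use the first pair for existence and the second for uniqueness and regularity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $(s,k)=(2,1)$ we have $\eps_0\w_j=\eps_j^2(1+\tau_j)$ and $\eps_0\rr_j=\chi_j\eps_j^3$. Take $m=M\eps_0$ and $h_*=3C_SM$. Proposition~\ref{prop:red}(i) gives a flow with
\begin{equation}\label{e:basic}
 |V_j-\Vr_j|_j\le\tfrac23h_*\eps_j^2(1+\tau_j).
\end{equation}
In particular $V_j$ is interior to $\Dcal_j$, and $z_j,\mu_j=O(\chi_j\eps_j)\to0$. The same construction with $\rho=0$ gives a flow of $\phib$, which is $\bar V$ by the uniqueness in Proposition~\ref{prop:quad}. So $\bar V$ also obeys \eqref{e:basic}.

The difference $d=V-\bar V$ satisfies $|d_j|_j=O(\eps_j^2(1+\tau_j))$ and
\begin{equation}
 d^v_{j+1}=d^v_j+p^v_j,\qquad d^\mu_{j+1}=\lambda_jd^\mu_j+\eta_jd^v_j+p_j^\mu,
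\end{equation}
where $p_j=\rho_j(x_j)-q_j(V_j+\bar V_j,d_j)=O(\chi_j\eps_j^3(1+\tau_j))$. For $\tau_j\ge1$, we already have \eqref{e:gbd}. For $\tau_j\le1$ it follows from $d_j^g=\sum_{l<j}p_l^g$ and \eqref{e:past}. The bound \eqref{e:zbd} follows from $d^z_j=-\sum_{l\ge j}p^z_l$ and \eqref{e:future}.

These two bounds give $d^v_j=O(\eps_j^2\ell_j)$. Also $\eps_j(1+\tau_j)\le\eps_0\le2\ell_j$, because $\ell_j\ge\tau_1$. The inhomogeneous term in the equation for $d^\mu$ is therefore $O(\chi_j\eps_j^2\ell_j)$, and Lemma~\ref{lem:sums}(ii) gives \eqref{e:mubd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(iii)]
For $(s,k)=(1,0)$ we have $\w_j=\eps_j$ and $\rr_j/\w_j=\chi_j\eps_j$. Let $\delta=\min\{1,\delta_1\}$ for this pair. Part (ii) then follows from Proposition~\ref{prop:red}(ii)--(iii), with \eqref{e:deriv} evaluated at $j=0$.

Under the hypothesis of (iii), the bounds in (i) give
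\[
 \|K_{j+1}-\bar K_{j+1}\|\le\kappa\|K_j-\bar K_j\|+C\chi_j\eps_j^4\ell_j,
\]
and Lemma~\ref{lem:sums}(iii) gives \eqref{e:Kbd}. We may now take $\Lambda=M\eps_0$ in \eqref{e:deriv}, and $\|V-\Vr\|_\w=O(\eps_0)$ by \eqref{e:basic}. Thus $\partial V_0/\partial g_0=S(1,0)_0+O(\eps_0)$. The same formula holds for $\bar V$, and we subtract.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Take $\Wcal_j=\R$ and the system
\begin{equation}\label{e:example}
\begin{aligned}
 g_{j+1}&=g_j-\chi_jg_j^2+\chi_jg_j^3,&\qquad z_{j+1}&=z_j-\chi_jg_j^2-\chi_jg_j^3,\\
 \mu_{j+1}&=2\mu_j-\chi_j(g_j+z_j),& K_{j+1}&=\chi_jg_j^2(g_j+z_j),
\end{aligned}
\end{equation}
so that $\rho_j=\chi_jg^3(1,-1,0)$. The $g$-equation is the one considered in \cite[Remark~3.2]{BBS}. Here $\beta_j=\chi_j$, $\zeta_j=0$ and $j_\Omega=J$. The maps $\psi_j,\rho_j$ do not depend on $K$. Where $V=O(\eps_j)$, their derivatives of order $i\le3$ are $O(\chi_j\eps_j^{3-i})$. Hence our hypotheses and those of \cite{BBS} hold.

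Let $g_0=\eps_0$, so that $\bar V=\Vr$, and let $d=V-\bar V$. Then
\[
 d^g_{j+1}=(1-2\chi_j\bar g_j-\chi_jd^g_j)\,d^g_j+\chi_jg_j^3,\qquad d^g_0=0.
\]
By \eqref{e:gbd} and \eqref{e:future}, $g_j\asymp\eps_j$ and $\sum_j\chi_j|d^g_j|=O(\eps_0)$. So \eqref{e:gprod} and \eqref{e:past} give
\[
 d^g_j\asymp\sum_{l<j}(\eps_j/\eps_l)^2\chi_l\eps_l^3\asymp\eps_j^2\tau_j.
\]
Next, by \eqref{e:future},
\[
 d^z_j=\sum_{l\ge j}\chi_l\big((g_l+\bar g_l)d^g_l+g_l^3\big)\asymp\sum_{l\ge j}\chi_l\eps_l^3(1+\tau_l)\asymp\omega_j\eps_j^2(1+\tau_j).
\]
Both differences are nonnegative, and $d^g_j+d^z_j\asymp\eps_j^2\ell_j$. Since $g_j\ge\bar g_j$ and $z_j>0$, the remaining two lower bounds follow from
\[
 d^\mu_j=\sum_{l\ge j}2^{j-l-1}\chi_l(d^g_l+d^z_l)\ge\tfrac12\chi_j(d^g_j+d^z_j),\qquad
 K_{j+1}-\bar K_{j+1}\ge\chi_j\bar g_j^2(d^g_j+d^z_j),
\]
together with \eqref{e:standard}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:range} and \ref{thm:general}}

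Theorem~\ref{thm:range} follows from Lemma~\ref{lem:tri} and Proposition~\ref{prop:red}. Theorem~\ref{thm:general}(ii) follows in the same way from Lemma~\ref{lem:avg}. For Theorem~\ref{thm:general}(iii), take $\rho=mf$ with $f$ from Lemma~\ref{lem:avg}. By \eqref{e:qbd}--\eqref{e:y}, $\|V-\Vr-mS(0,f)\|_\w=O(m^2)$, which gives the claim.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
We construct an approximate flow $\hat V=(\hat v,\hat\mu)$ and then correct it. By (A4), $\|R_j\|\le M\eps_j^{\alpha-1}$. Let $\hat v_j=\eps_jv_*-\eps_j^2R_j(v_*,v_*)$. Using $\eps_j-\eps_{j+1}=\chi_j\eps_j\eps_{j+1}$ and $Q(v_*,v_*)=v_*$, we find
\begin{align*}
 \hat v_{j+1}-\hat v_j
 &=-\chi_j\eps_j\eps_{j+1}v_*-\eps_j^2(Q_j-\chi_jQ)(v_*,v_*)+(\eps_j^2-\eps_{j+1}^2)R_{j+1}(v_*,v_*)\\
 &=-\pi_vq_j(E_j,E_j)+O(\chi_j\eps_j^{2+\alpha}).
\end{align*}
Let $\hat\mu_j=\Gamma_j\hat v_j+\nu_j$, where $\nu$ is the bounded solution of
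\[
 \nu_{j+1}=\lambda_j\nu_j-\pi_\mu q_j(E_j,E_j)-\Gamma_{j+1}(\hat v_{j+1}-\hat v_j).
\]
Then $\nu_j=O(\chi_j\eps_j^2)$ by Lemma~\ref{lem:sums}(ii), and $\hat\mu_{j+1}=\eta_j\hat v_j+\lambda_j\hat\mu_j-\pi_\mu q_j(E_j,E_j)$. Consequently
\[
 \hat V_j=E_j+O(\eps_j^{1+\alpha}),\qquad f_j:=\phib_j(\hat V_j)-\hat V_{j+1}=O(\chi_j\eps_j^{2+\alpha}).
\]

Take $s=1+\alpha$, with the corresponding splitting, so that $k=0$. For small $\eps_0$ the sequence $\hat V$ obeys \eqref{e:cone}, so it has property (L) by Lemma~\ref{lem:avg}. The sequence $\hat V+y$ is a flow of $\phib$ exactly when
\[
 y_{j+1}=D\phib_j(\hat V_j)y_j-q_j(y_j,y_j)+f_j.
\]
This has the form \eqref{e:y}, with $\|f\|_\rr=O(\eps_0^\alpha)$. The proof of Proposition~\ref{prop:red}(i) solves it using only (L) and \eqref{e:qbd}, and gives $y_j=O(\eps_0^\alpha\w_j)=O(\eps_j^{1+\alpha})$.
\end{proof}

\section{Proof of Lemmas~\ref{lem:tri} and \ref{lem:avg}}\label{sec:lin}

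\subsection{Triangular flows}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
As in \cite[Section~4]{BBS}, we solve for one component at a time. Since $\Vr_j=O(\eps_0)$, equation \eqref{e:lin} reads
\begin{align}
 y^g_{j+1}&=(1-2\beta_j\gr_j)y^g_j+f^g_j,\label{e:ling}\\
 y^z_{j+1}&=(1-\zeta_j\gr_j)y^z_j-(2\theta_j\gr_j+\zeta_j\zr_j)y^g_j+f^z_j,\label{e:linz}\\
 y^\mu_{j+1}&=(\lambda_j+O(\eps_0))y^\mu_j+O(\chi_j)y^g_j+O(\chi_j)y^z_j+f^\mu_j.\label{e:linmu}
\end{align}
Assume (Z$_s$), and let $\|(\xi,f)\|\le1$. By \eqref{e:gprod} and \eqref{e:past},
\[
 |y^g_j|\le C\eps_0e^{-s\tau_j}\Big(1+\sum_{l<j}\chi_l\eps_le^{-(2-s)(\tau_j-\tau_l)}\Big)\le C\eps_0e^{-s\tau_j}(1+\tau_j)^{k-n}.
\]
The last two terms of \eqref{e:linz} are therefore $O(\chi_j\eps_j\w_j)$, and Lemma~\ref{lem:z} gives $y^z_j=O(\chi_j\w_j)$. The last three terms of \eqref{e:linmu} are then $O(\chi_j\w_j)$, and Lemma~\ref{lem:sums}(ii) gives $y^\mu_j=O(\chi_j\w_j)$. Each step is unique within $X^\w$, so (L) holds.

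For the converse, let $j_0$ be a large integer and take $\eps_0=1/j_0$; this agrees with the notation of Lemma~\ref{lem:g}. Given $i\in\N$, let $f_l=(0,-\rr_l,0)$ for $l<i$ and $f_l=0$ otherwise. Put $y^g=0$, put $y_l=0$ for $l\ge i$, and solve \eqref{e:linz}--\eqref{e:linmu} backwards. The result has finite support, so it equals $S(0,f)$. Hence
\[
 \sum_{l<i}P_{0,l+1}\rr_l=y^z_0\le C_S\w_0=C_S\eps_0.
\]
For $l\ge j_0$, \eqref{e:PZ} gives $P_{0,l+1}\rr_l\asymp\eps_0a_l/(l\,a_{j_0})$, with $a_l$ as in Lemma~\ref{lem:Datko}. Letting $i\to\infty$, we obtain $\sum_{l\ge j_0}a_l/l\le CC_Sa_{j_0}$ for all large $j_0$. Lemma~\ref{lem:Datko} now gives (Z$_s$).
\end{proof}

\subsection{Non-triangular flows}

We prove Lemma~\ref{lem:avg} in four steps. We solve an averaged equation, transform \eqref{e:lin} into a perturbation of it, solve the transformed equation, and then exhibit a resonant $f$. The sequence norms are applied to single components in the obvious way.

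\medskip\noindent\emph{Step 1. The averaged equation.}
Consider
\begin{equation}\label{e:model}
 \tilde v_{j+1}=e^{-(\tau_{j+1}-\tau_j)A}\tilde v_j+f_j,\qquad\pi_g\tilde v_0=\xi.
\end{equation}
By the choice of the splitting, $\pi_g$ and $\pi_z$ commute with $A$, and there is $\sigma>0$ such that for $t\ge0$,
\[
 \|e^{tA}\pi_z\|\le Ce^{(s-\sigma)t},\qquad
 \|e^{-tA}\pi_g\|\le C\begin{cases}e^{-st}(1+t)^{k-1}&(k\ge1),\\ e^{-(s+\sigma)t}&(k=0).\end{cases}
\]
A solution of \eqref{e:model} is
\begin{equation}\label{e:S0}
 S^0(\xi,f)_j=e^{-\tau_jA}\xi+\sum_{l<j}e^{-(\tau_j-\tau_{l+1})A}\pi_gf_l-\sum_{l\ge j}e^{(\tau_{l+1}-\tau_j)A}\pi_zf_l.
\end{equation}
For data of norm one, the first two terms are $O(\w_j)$ by \eqref{e:past}, and the last is $O(\omega_j\w_j)$ by \eqref{e:future}. Thus $\|S^0(\xi,f)\|_\w\le C\|(\xi,f)\|$. This is the only solution with finite $\|\cdot\|_\w$, since $\|e^{\tau_lA}\pi_z\|\chi_l\w_l\to0$.

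\medskip\noindent\emph{Step 2. Change of variables.}
The matrices $G_j=2\eps_jR_j(v_*,\cdot)$ obey $G_j=O(\eps_j^\alpha)$ and
\begin{equation}\label{e:Ginc}
 G_{j+1}-G_j=2\eps_jQ_j(v_*,\cdot)-\chi_j\eps_jA+O(\chi_j\eps_j^{1+\alpha}).
\end{equation}
In particular, the increments are $O(\chi_j\eps_j)$. The limit $G_\infty$ therefore exists for $J<\infty$, and it is zero for $J=\infty$. Let $H_j=G_j-G_\infty$. Using the bound on $G_j$ for $j\le J$, and summing increments for $j>J$, we get $H_j=O(\chi_j\eps_j^\alpha)$. Define
\[
 \tilde v_j=(1+H_j)y^v_j,\qquad\tilde\mu_j=y^\mu_j-\Gamma_jy^v_j.
\]
This map and its inverse differ from the identity by $O(\chi_j)$, so both are bounded in $|\cdot|_j$ uniformly in $j$.

With $p_j=f_j-2q_j(\Vr_j,y_j)$, the recursion \eqref{e:lin} is equivalent to
\begin{align*}
 \tilde v_{j+1}&=\tilde v_j+(G_{j+1}-G_j)y^v_j+(1+H_{j+1})p^v_j,\\
 \tilde\mu_{j+1}&=\lambda_j\tilde\mu_j+p^\mu_j-\Gamma_{j+1}p^v_j.
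\end{align*}
Since $y_j=\iota_jy^v_j+(0,\tilde\mu_j)$, \eqref{e:cone} gives
\[
 p^v_j=f^v_j-2\eps_jQ_j(v_*,y^v_j)+O(\delta_0\chi_j\eps_je^{-\alpha\tau_j})y^v_j+O(\chi_j\eps_j)\tilde\mu_j.
\]
The term containing $Q_j$ cancels the one in \eqref{e:Ginc}. Also $1-\chi_j\eps_jA=e^{-(\tau_{j+1}-\tau_j)A}+O(\chi_j\eps_j^2)$. We arrive at
\begin{equation}\label{e:transformed}
\begin{aligned}
 \tilde v_{j+1}&=e^{-(\tau_{j+1}-\tau_j)A}\tilde v_j+W^{vv}_j\tilde v_j+W^{v\mu}_j\tilde\mu_j+\tilde f^v_j,\\
 \tilde\mu_{j+1}&=\lambda_j\tilde\mu_j+W^{\mu v}_j\tilde v_j+W^{\mu\mu}_j\tilde\mu_j+\tilde f^\mu_j,
\end{aligned}
\end{equation}
where $\tilde f^v_j=(1+H_{j+1})f^v_j$, $\tilde f^\mu_j=f^\mu_j-\Gamma_{j+1}f^v_j$, and
\[
 W^{vv}_j=O\big((\delta_0+\eps_0^\alpha)\chi_j\eps_je^{-\alpha\tau_j}\big),\qquad
 W^{v\mu}_j,\ W^{\mu v}_j,\ W^{\mu\mu}_j=O(\chi_j\eps_j).
\]
The initial condition becomes $\pi_g\tilde v_0=\xi+W^0\tilde v_0$, with $W^0=\pi_gH_0(1+H_0)^{-1}=O(\eps_0^\alpha)$.

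\medskip\noindent\emph{Step 3. Solution of the transformed equation.}
Let $U$ be the solution operator of Lemma~\ref{lem:sums}(ii) for $\hat\lambda_j=\lambda_j$. For $(\tilde v,\tilde\mu)\in X^\w$, the second line of \eqref{e:transformed} is equivalent to
\begin{equation}\label{e:fp1}
 \tilde\mu=U(W^{\mu v}\tilde v+W^{\mu\mu}\tilde\mu+\tilde f^\mu).
\end{equation}
We measure $\tilde\mu$ in the stronger norm $\|\tilde\mu\|_*=\sup_j|\tilde\mu_j|/(\chi_j\eps_j^{1/2}\w_j)$. By Lemma~\ref{lem:sums}(ii), the right side of \eqref{e:fp1} has $\|\cdot\|_*$ at most
\[
 C\eps_0^{1/2}(\|\tilde v\|_\w+\|\tilde\mu\|_\w+\|f\|_\rr).
\]
In particular, every solution in $X^\w$ has $\|\tilde\mu\|_*<\infty$. Since $e^{-\alpha t}(1+t)^k$ and $e^{-t/2}(1+t)^k$ are bounded for $t\ge0$,
\[
 \|W^{vv}\tilde v\|_\rr\le C(\delta_0+\eps_0^\alpha)\|\tilde v\|_\w,\qquad
 \|W^{v\mu}\tilde\mu\|_\rr\le C\eps_0^{1/2}\|\tilde\mu\|_*.
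\]
By Step 1, the first line of \eqref{e:transformed} and the initial condition are then equivalent to
\begin{equation}\label{e:fp2}
 \tilde v=S^0(\xi+W^0\tilde v_0,\ W^{vv}\tilde v+W^{v\mu}\tilde\mu+\tilde f^v).
\end{equation}
Together, \eqref{e:fp1}--\eqref{e:fp2} form an affine fixed point equation. In the norm $\|\tilde v\|_\w+\|\tilde\mu\|_*$, its linear part has norm $O(\delta_0+\eps_0^\alpha+\eps_0^{1/2})$, and its constant part has norm $O(\|(\xi,f)\|)$. For small $\delta_0$ and $\eps_0$, the Neumann series gives a unique solution and proves (L).

\medskip\noindent\emph{Step 4. Resonance.}
Let $J=\infty$ and $k\ge1$. Choose an eigenvalue $b$ of $A$ with real part $s$, and a complex vector $a$ with $(A-b)^ka=0$ and $(A-b)^{k-1}a\ne0$. Let $\tilde f^v_l=\eps_0(\tau_{l+1}-\tau_l)e^{-b\tau_{l+1}}a$, so that $\|\tilde f^v\|_\rr=O(1)$. By \eqref{e:S0},
\[
 S^0(0,\tilde f^v)_j=\eps_0e^{-b\tau_j}\sum_{l<j}(\tau_{l+1}-\tau_l)e^{-(\tau_j-\tau_{l+1})(A-b)}a.
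\]
The sum is a Riemann sum of a polynomial of degree $k-1$. It equals $\tau_j^k(b-A)^{k-1}a/k!+O((1+\tau_j)^{k-1})$. After replacing $\tilde f^v$ by its real or imaginary part, we thus have $\limsup_j|S^0(0,\tilde f^v)_j|/\w_j\ge C^{-1}$.

Let $f$ correspond to this $\tilde f^v$ and to $\tilde f^\mu=0$. By Step 3, the solution $\tilde v$ with $\xi=0$ differs from $S^0(0,\tilde f^v)$ by $O(\delta_0+\eps_0^\alpha+\eps_0^{1/2})$ in $\|\cdot\|_\w$. For small $\delta_0$ and $\eps_0$, the lower bound therefore persists for $\tilde v$, and hence for $y^v_j=(1+H_j)^{-1}\tilde v_j$. Dividing $f$ by $\|f\|_\rr=O(1)$ completes the proof of Lemma~\ref{lem:avg}. \qed

\end{document}
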